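# A SHORT PROOF OF ATAR'S THEOREM ON SCHEDULING CONTROL OF A MANY-SERVER DIFFUSION MODEL

Claude

*Autonomous unpublished manuscript*

Atar (2005) studied a discounted control problem for the Halfin–Whitt diffusion model of a treelike queueing system. Under any one of four sets of conditions, he showed that the value is the unique solution of the Hamilton–Jacobi–Bellman equation and that an optimal Markov policy exists. This paper gives a short proof of that theorem. The growth estimates on the state, which occupy most of the original argument, are obtained by integrating three sign inequalities for the drift. For costs comparable to a power of the norm, a bound on the solution replaces an approximation of the controls. The proof also weakens the conditions on abandonment, and shows that the four conditions are needed only for uniqueness.

*AMS subject classifications.* 60K25, 90B22, 49L20, 93E20.

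*Key words and phrases.* Scheduling control, Halfin–Whitt regime, buffer-station tree, Hamilton–Jacobi–Bellman equation, unbounded domain.

**1. Introduction.** We consider a queueing system with several customer classes and several stations, each holding many identical servers. In the heavy traffic regime of Halfin and Whitt [12], scheduling such a system leads to the diffusion model

$$X_i(t)=x_i+\ell_it+r_iW_i(t)-\int_0^t\Big(\sum_j\mu_{ij}\Psi_{ij}(s)+\theta_iY_i(s)\Big)ds,\tag{1}$$

$$\sum_j\Psi_{ij}=X_i-Y_i,\qquad \sum_i\Psi_{ij}=-Z_j,\tag{2}$$

$$Y_i\ge0,\qquad Z_j\ge0,\qquad \min\Big[\sum_iY_i,\sum_jZ_j\Big]=0.\tag{3}$$

After centering and scaling, $X_i$ counts the class-$i$ customers, $Y_i$ those who wait, and $\Psi_{ij}$ those served at station $j$, while $Z_j$ counts the idle servers at $j$. The constants $\mu_{ij}$ and $\theta_i$ are service and abandonment rates, and $W$ is a Brownian motion. The derivation of the model can be found in [6].

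The main theorem of Atar [5] characterizes the value of the discounted problem through the Hamilton–Jacobi–Bellman (HJB) equation when the class-station graph is a tree. The obstacle is that the drift and the running cost are both unbounded. Gronwall's lemma gives only exponential growth in time, which the discount need not offset. The proof in [5] overcomes this with several inductions over the tree, an integral formula for $Y$ and $Z$, a nonidling property with a comparison construction, and an approximation of controls by switching at stopping times.

We replace these steps by three inequalities, each read off directly from the drift. Under one constant control, each coordinate of the drift points toward zero, up to terms involving earlier coordinates. When service rates depend only on the station, the drift does not increase $|\sum_ix_i|$ under any control. When they depend only on the class, or the tree has diameter at most 3, it does not increase a weighted sum of the positive and negative parts of the coordinates. Here the constant part $\ell$ of the drift is treated as noise. Integration gives bounds that are polynomial in time.

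Costs that are bounded, or comparable to a power of the norm, need only the first inequality. It shows that every solution of polynomial growth is at most a multiple of one plus the running cost, and this suffices for verification. The solution is constructed from Dirichlet problems with zero boundary data, so neither continuity of the value nor the dynamic programming principle is needed in advance.

Several ingredients come from earlier work. The pathwise viewpoint, the constant control and the idea of estimating $X$ through $\sum_iX_i$ are from [5], which builds on Atar, Mandelbaum and Reiman [7]. Arapostathis and Pang [4] found the triangular form of the drift by leaf elimination and used it to stabilize the diffusion; see [14] for systems without abandonment. Atar, Mandelbaum and Shaikhet [8] used the one-dimensional structure of the model with station-dependent rates. The work closest to our third inequality is that of Hmedi, Arapostathis and Pang [13]. They observed that class-dependent rates and trees with one nonleaf station share a diagonal structure. They then proved uniform ergodicity over Markov controls, given spare capacity and no abandonment, with a Lyapunov function that weights positive and negative parts differently. Ours is a piecewise linear relative of that function and of those in [3, 10]. Exhaustion by balls and comparison with a coercive cost are familiar devices in the control of diffusions; see [2], Chapter 3, and [1]. No result of these works is used in the proofs, which rely only on four textbook facts stated in the Appendix.

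Section 2 sets up the problem and states the theorem. Sections 3 and 4 estimate the state, first under the constant control and then under all controls. Section 5 compares solutions of the equation with the value. The Appendix constructs a solution and completes the proof.

NOTATION. We write $\|x\|=\sum|x_i|$, $\|X\|_t^*=\sup_{s\le t}\|X(s)\|$ and $\operatorname{sgn}0=0$. The $e_i$ are coordinate vectors and $e$ is a vector of ones. The open Euclidean ball of radius $R$ about $0$ is $B_R$. Functions in $C^{2,\varrho}$ have second derivatives that are $\varrho$-Hölder on compact sets. The subscript "pol" means that $|f(x)|\le c(1+\|x\|^m)$ for some $c$ and $m$. The constant $c$ may change from line to line.

**2. The diffusion and the control problem.** Let $\mathcal I=\{1,\dots,I\}$ be the set of classes and $\mathcal J$ a disjoint set of $J$ stations. Write $i\sim j$ if station $j$ can serve class $i$, and let $\mathcal T$ be the bipartite graph with these edges. We are given $\mu_{ij}>0$ for $i\sim j$, $\theta_i\ge0$, $\ell\in\mathbb R^I$ and $r=\operatorname{diag}(r_i)$ with $r_i>0$. In (1) and (2), $\Psi_{ij}=0$ unless $i\sim j$.

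ASSUMPTION 1 (Treelike). *$\mathcal T$ is a tree.*

Controls take values in
$$\mathbb U=\{(u,v)\in\mathbb R_+^I\times\mathbb R_+^J:\ e\cdot u=e\cdot v=1\}.$$
Given $x\in\mathbb R^I$ and $U=(u,v)\in\mathbb U$, put
$$y=(e\cdot x)^+u,\qquad z=(e\cdot x)^-v,\tag{4}$$
and let $\psi=(\psi_{ij})_{i\sim j}$ solve
$$\sum_{j\sim i}\psi_{ij}=x_i-y_i,\qquad\sum_{i\sim j}\psi_{ij}=-z_j.\tag{5}$$

To solve (5), delete an edge $(i,j)$ and let $S_{ij}$ be the vertex set of the component that contains $j$. Add the equations of the stations in $S_{ij}$ and subtract those of the classes in $S_{ij}$. All edges inside $S_{ij}$ cancel, leaving
$$\psi_{ij}=-\sum_{k\in S_{ij}\cap\mathcal I}(x_k-y_k)-\sum_{l\in S_{ij}\cap\mathcal J}z_l.\tag{6}$$
This calculation shows that the linear map from $\psi$ to its row and column sums is injective. It maps a space of dimension $I+J-1$ into the space of pairs of vectors with equal totals, which has the same dimension and contains $(x-y,-z)$. Hence (5) has exactly one solution, namely (6).

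The drift is $b=\ell+\beta$, where
$$\beta_i(x,U)=-\sum_{j\sim i}\mu_{ij}\psi_{ij}-\theta_iy_i.\tag{7}$$
By (6), $\beta$ is a linear function of $(x,y,z)$. It is therefore continuous in $(x,U)$, vanishes at $x=0$, and satisfies
$$\|\beta(x,U)-\beta(x',U)\|\le c\|x-x'\|,\qquad\|\beta(x,U)-\beta(x,U')\|\le c|e\cdot x|.\tag{8}$$

DEFINITION 1. An *admissible system* $\pi$ consists of a complete filtered probability space, a standard $I$-dimensional Brownian motion $W$ for its filtration, and a progressively measurable $\mathbb U$-valued process $U$. The *controlled process* for $x$ and $\pi$ is the continuous adapted solution of
$$X(t)=w(t)+\int_0^t\beta(X(s),U(s))\,ds,\tag{9}$$
where $w(t)=x+\ell t+rW(t)$.

By (8), Picard iteration gives a unique such process. Gronwall's lemma gives $\|X\|_t^*\le e^{ct}\|w\|_t^*$, so $\|X\|_t^*$ has finite moments of all orders. Fix $\gamma>0$ and define the cost and the value by
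$$C(x,\pi)=E_x^\pi\int_0^\infty e^{-\gamma t}L(X(t),U(t))\,dt,\qquad V(x)=\inf_\pi C(x,\pi).$$

ASSUMPTION 2. *The function $L$ is continuous, and $0\le L(x,U)\le c_L(1+\|x\|^{m_L})$ for some $c_L>0$ and $m_L\ge1$. For some $\varrho\in(0,1)$, it is $\varrho$-Hölder in $x$ on each compact set, uniformly in $U$.*

With $\mathcal L=\frac12\sum_ir_i^2\,\partial^2/\partial x_i^2$, the HJB equation is
$$\mathcal Lf+H(x,Df)-\gamma f=0,\qquad H(x,p)=\min_{U\in\mathbb U}\,[b(x,U)\cdot p+L(x,U)].\tag{10}$$

DEFINITION 2. A Borel map $h:\mathbb R^I\to\mathbb U$ is an *optimal Markov control policy for $x$* if there is an admissible system $\pi$ such that $U(s)=h(X(s))$ for all $s$, almost surely, and $C(x,\pi)=V(x)$.

Some parts of the theorem use the condition
$$\theta_i\le\mu_{ij}\qquad\text{whenever } i\sim j.\tag{11}$$

**THEOREM 1.** *Let Assumptions 1 and 2 hold. Then $V$ belongs to $C^{2,\varrho}_{\rm pol}$ and solves (10), and there is a Markov control policy that is optimal for all $x$. Moreover, $V$ is the only solution in $C^2_{\rm pol}$ in each of the following cases.*

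(i) *For $i\sim j$, either $\mu_{ij}$ depends only on $j$, or it depends only on $i$ and (11) holds.*

(ii) *The diameter of $\mathcal T$ is at most 3 and (11) holds.*

*It is the only solution in $C^2_{\rm pol}$ that is bounded below in each of the following cases.*

(iii) *For some $a_1,a_2>0$, $L(x,U)\ge a_1\|x\|^{m_L}$ whenever $\|x\|>a_2$ and $U\in\mathbb U$.*

(iv) *$L$ is bounded.*

This contains Theorem 1 of [5]. There, all conclusions are stated under one of the four conditions, (i) requires $\theta=0$, and (iii) requires $\theta_i\le\mu_{ij}$ for some edge. The uniqueness classes in [5] for (iii) and (iv) are the nonnegative functions in $C^2_{\rm pol}$ and the bounded $C^2$ functions, respectively. Both are contained in our class, and $V$ lies in them because $0\le V\le\gamma^{-1}\sup L$.

**3. Estimating the state under a constant control.** In Propositions 1 and 2, equation (9) is deterministic: $w$ is any continuous path and $U$ is any measurable $\mathbb U$-valued function. The constants there depend only on the tree and the rates. The path $\xi=X-w$ is absolutely continuous, and by (8),
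$$\xi(0)=0,\qquad\dot\xi=\beta(\xi,U)+\eta,\qquad\|\eta\|\le c\|w\|\qquad\text{a.e.}\tag{12}$$
We use the chain rule for $|g|$, $g^+$ and $g^-$, with $g$ absolutely continuous. It holds almost everywhere, since $\dot g=0$ a.e. on $\{g=0\}$.

Fix an edge $(i_0,j_0)$ and take $j_0$ as the root. If $\mathcal T$ has diameter at most 3, it has an edge that meets every other edge, and we choose such an edge. Label the classes in order of nonincreasing distance from the root, with $i_0=I$. Let $a(i)$ be the neighbor of class $i$ on its path to the root, and set $\bar\mu_i=\mu_{ia(i)}$. By (5) and (7),
$$\beta_i(x,U)=-\bar\mu_ix_i+(\bar\mu_i-\theta_i)y_i+\sum_{j\sim i,\ j\ne a(i)}(\bar\mu_i-\mu_{ij})\psi_{ij}.\tag{13}$$
Let $U^0=(e_{i_0},e_{j_0})$, and let $\pi^0$ be an admissible system with $U\equiv U^0$.

PROPOSITION 1. *If $U\equiv U^0$ in (9), then $\|X\|_t^*\le c(1+t)^I\|w\|_t^*$.*

PROOF. We claim that
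$$\operatorname{sgn}(x_i)\,\beta_i(x,U^0)\le c\sum_{k<i}|x_k|,\qquad i\in\mathcal I.\tag{14}$$
Under $U^0$, the vector $y$ vanishes off $i_0$ and $z$ vanishes off $j_0$. For each $j$ in the sum in (13), every vertex of $S_{ij}$ is farther from the root than $i$ is. So $S_{ij}$ contains neither $j_0$ nor any class $k\ge i$, and (6) gives $|\psi_{ij}|\le\sum_{k<i}|x_k|$. For $i<I$ we have $y_i=0$, and (14) follows.

For $i=I$ we have $|y_I-x_I^+|\le\sum_{k<I}|x_k|$. Replacing $y_I$ by $x_I^+$ turns the first two terms of (13) into $\bar\mu_Ix_I^--\theta_Ix_I^+$, whose product with $x_I$ is nonpositive. This proves the claim.

By (12) and (14),
$$|\xi_i(t)|\le c\int_0^t\Big(\sum_{k<i}|\xi_k(s)|+\|w(s)\|\Big)ds.$$
Taking $i=1,\dots,I$ in turn gives $|\xi_i(t)|\le c(1+t)^i\|w\|_t^*$. □

**4. Estimating the state under all controls.** The conditions on the rates and on the diameter enter only through the next result.

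PROPOSITION 2. *In cases* (i) *and* (ii) *of Theorem 1, every solution of (9) satisfies $\|X\|_t^*\le c(1+t)^{I+2}\|w\|_t^*$.*

PROOF. CASE 1. *The rates $\mu_{ij}=\mu_j$ depend only on the station.* By (5) and (7), $e\cdot\beta=\sum_j\mu_jz_j-\sum_i\theta_iy_i$. Hence, by (4),
$$\operatorname{sgn}(e\cdot x)\;e\cdot\beta(x,U)\le0.\tag{15}$$
Together with (12) this gives $|e\cdot\xi(t)|\le ct\|w\|_t^*$, so $|e\cdot X(t)|\le c(1+t)\|w\|_t^*$. Now $X$ also solves (9) with the control $U^0$ and the driving path
$$\tilde w(t)=w(t)+\int_0^t[\beta(X(s),U(s))-\beta(X(s),U^0)]\,ds.$$
The second bound in (8) gives $\|\tilde w\|_t^*\le c(1+t)^2\|w\|_t^*$. Apply Proposition 1.

CASE 2. *Condition (11) holds, and either the rates depend only on the class or the diameter is at most 3.* In both situations (13) takes the form
$$\beta_i(x,U)=\bar\mu_i(\zeta_i-x_i),\qquad\zeta=\sum_k\alpha_ky_ke_k+\Big(\sum_j\kappa_jz_j\Big)e_{i_0},\tag{16}$$
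with $\alpha_k=1-\theta_k/\bar\mu_k\in[0,1]$ and constants $\kappa_j\ge-1$. Indeed, for class-dependent rates the sum in (13) vanishes, and we take $\kappa_j=0$. For diameter at most 3, every edge contains $i_0$ or $j_0$, so that sum is empty unless $i=i_0$. Each station $j\ne j_0$ is then a leaf attached to $i_0$, so $\psi_{i_0j}=-z_j$, and we take $\kappa_j=\mu_{i_0j}/\bar\mu_{i_0}-1$.

Let $K=\max(1,\max_j\kappa_j)$ and $\phi(s)=s^++Ks^-$. The function $\phi$ is convex, positively homogeneous and subadditive, and $\phi(\alpha_k)\le1$, $\phi(\kappa_j)\le K$. Therefore
$$\sum_i\phi(\zeta_i)\le e\cdot y+K\,e\cdot z=\phi(e\cdot x)\le\sum_i\phi(x_i).$$
Set $\phi'(0)=0$, which is a subgradient of $\phi$ at $0$. By (16) and convexity,
$$\sum_i\frac{\phi'(x_i)}{\bar\mu_i}\,\beta_i(x,U)=\sum_i\phi'(x_i)(\zeta_i-x_i)\le\sum_i[\phi(\zeta_i)-\phi(x_i)]\le0.\tag{17}$$
By (12) and (17), the function $N(t)=\sum_i\phi(\xi_i(t))/\bar\mu_i$ satisfies $N(0)=0$ and $\dot N\le c\|w\|$ a.e. Since $\|\xi\|\le cN$, we obtain $\|X\|_t^*\le c(1+t)\|w\|_t^*$. □

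COROLLARY 1. *For each $m\ge1$ there is a constant $c_m$ such that*
$$E_x^\pi\|X(t)\|^m\le c_m(1+\|x\|^m)(1+t)^{m(I+3)}\tag{18}$$
*for $\pi=\pi^0$ and, in cases* (i) *and* (ii)*, for every $\pi$. In particular, under Assumptions 1 and 2 alone,*
$$0\le V(x)\le C(x,\pi^0)\le c(1+\|x\|^{m_L}).\tag{19}$$

PROOF. For $w(t)=x+\ell t+rW(t)$, the $m$th moment of $\|w\|_t^*$ is at most a constant times $(1+\|x\|^m)(1+t)^m$. Propositions 1 and 2 now give (18). Taking $m=m_L$ and integrating against $e^{-\gamma t}$ gives (19). □

**5. Comparing solutions with the value.** Let $f$ be a $C^2$ solution of (10) in a neighborhood of $\bar B_R$. Let $x\in B_R$, and let $\tau$ be the exit time of $X$ from $B_R$. Since $\mathcal Lf+b\cdot Df-\gamma f\ge-L$ for every value of the control, Itô's formula gives
$$f(x)\le E_x^\pi\Big[\int_0^{t\wedge\tau}e^{-\gamma s}L(X(s),U(s))\,ds+e^{-\gamma(t\wedge\tau)}f(X(t\wedge\tau))\Big].\tag{20}$$
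If $f\in C^2_{\rm pol}$ solves (10) on $\mathbb R^I$, we may let $R\to\infty$, because $\|X\|_t^*$ has all moments. Thus
$$f(x)\le E_x^\pi\int_0^te^{-\gamma s}L(X(s),U(s))\,ds+e^{-\gamma t}E_x^\pi f(X(t)).\tag{21}$$
Equality holds in (20) and (21) if $U(s)$ attains the minimum in $H(X(s),Df(X(s)))$ for all $s$.

PROPOSITION 3. *Let $f\in C^2_{\rm pol}$ solve (10).*

(a) *Suppose that $f$ is bounded below, or that* (i) *or* (ii) *holds. Then there is a Borel map $h:\mathbb R^I\to\mathbb U$ such that, for every $x$, some admissible system $\pi$ with $U=h(X)$ satisfies $C(x,\pi)\le f(x)$. In particular, $V\le f$.*

(b) *In each of the cases* (i)–(iv)*, $f\le V$.*

PROOF. (a) By fact (F1) of the Appendix, there is a Borel map $h$ such that $h(x)$ attains the minimum in $H(x,Df(x))$. The drift $b(x,h(x))$ has linear growth. So for each $x$, fact (F2) provides an admissible system with $U=h(X)$, and for this system (21) is an equality. The lower limit of its last term as $t\to\infty$ is nonnegative, either because $f$ is bounded below or by (18). Monotone convergence gives $f(x)\ge C(x,\pi)$.

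(b) By (21), we have $f(x)\le C(x,\pi)$ whenever
$$\liminf_{t\to\infty}e^{-\gamma t}E_x^\pi f(X(t))\le0.\tag{22}$$
In cases (i) and (ii), (18) gives (22) for every $\pi$, and we are done.

In cases (iii) and (iv), (18) still gives (22) for $\pi^0$. Hence $f\le C(\cdot,\pi^0)$ on $\mathbb R^I$. It follows that
$$f(x)\le c\,(1+L(x,U)),\qquad x\in\mathbb R^I,\ U\in\mathbb U.$$
In case (iii) this comes from (19) and the lower bound on $L$. In case (iv) it comes from $C(\cdot,\pi^0)\le\gamma^{-1}\sup L$. For any $\pi$ with $C(x,\pi)<\infty$ we therefore have
$$\int_0^\infty e^{-\gamma t}E_x^\pi f^+(X(t))\,dt\le c\,(\gamma^{-1}+C(x,\pi))<\infty.$$
This forces (22), so $f(x)\le C(x,\pi)$. Take the infimum over $\pi$. □

## APPENDIX

The following standard facts are stated in the special cases that we need.

(F1) *Measurable selection* ([9], Proposition 7.33). If $O\subset\mathbb R^I$ is open and $\varphi$ is continuous on $O\times\mathbb U$, there is a Borel map $h:O\to\mathbb U$ with $\varphi(x,h(x))=\min_U\varphi(x,U)$.

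(F2) *Weak existence* ([15], Proposition 5.3.6 and the remark following it). If $g:\mathbb R^I\to\mathbb R^I$ is Borel and $\|g(x)\|\le c(1+\|x\|)$, then $dX=g(X)\,dt+r\,dW$ has a weak solution on $[0,\infty)$ from every initial point.

(F3) *The Dirichlet problem on a ball* ([11], Theorem 15.19). Let $B$ be an open ball. Suppose that $F$ is $\varrho$-Hölder on compact subsets of $\bar B\times\mathbb R^I$ and that $|F(x,p)|\le c(1+\|p\|)$. Then $\mathcal Lf+F(x,Df)-\gamma f=0$ has a solution in $C^2(B)\cap C(\bar B)$ that vanishes on $\partial B$.

(F4) *Interior estimates* ([11], Theorems 9.11 and 7.26 for the first estimate, and Theorem 4.8, after scaling the coordinates, for the second). Let $R'<R$, let $f\in C^2(B_R)$, and let $g$ be a measurable vector field with $\|g\|\le M$ on $B_R$. Then
$$\|f\|_{C^{1,\varrho}(B_{R'})}\le c\Big(\sup_{B_R}|f|+\sup_{B_R}|\mathcal Lf+g\cdot Df|\Big),$$
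$$\|f\|_{C^{2,\varrho}(B_{R'})}\le c\Big(\sup_{B_R}|f|+\|\mathcal Lf\|_{C^{0,\varrho}(B_R)}\Big),$$
where $c$ depends only on $R$, $R'$, $M$, $I$, $r$ and $\varrho$.

PROPOSITION A.1. *Under Assumptions 1 and 2, equation (10) has a solution $f\in C^{2,\varrho}(\mathbb R^I)$ with $0\le f\le V$.*

PROOF. For $x$ in a bounded set, $|H(x,p)|\le c(1+\|p\|)$. By (8) and Assumption 2, on bounded sets of $(x,p)$ we also have
$$|H(x,p)-H(x',p')|\le c(\|x-x'\|^\varrho+\|p-p'\|).\tag{23}$$
So (F3) gives a solution $f_n$ of (10) in $B_n$ that vanishes on $\partial B_n$.

At a negative minimum of $f_n$ we would have $Df_n=0$ and $\mathcal Lf_n\ge0$. Since $H(x,0)\ge0$, this contradicts (10). Thus $f_n\ge0$. Next, for $x\in B_R$ with $R<n$ and any $\pi$, (20) gives
$$f_n(x)\le C(x,\pi)+\max_{\partial B_R}f_n+e^{-\gamma t}\max_{\bar B_n}f_n.$$
Letting $t\to\infty$ and then $R\uparrow n$ shows that $f_n\le V$ on $B_n$. By (19), the $f_n$ are bounded on each fixed ball, uniformly in large $n$.

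With a minimizing selection $h_n$ from (F1), equation (10) reads
$$\mathcal Lf_n+b(x,h_n(x))\cdot Df_n=\gamma f_n-L(x,h_n(x)).$$
The first estimate in (F4) bounds $f_n$ in $C^{1,\varrho}$ on each fixed ball. By (23), $\mathcal Lf_n=\gamma f_n-H(x,Df_n)$ is then bounded in $C^{0,\varrho}$ on each fixed ball, and the second estimate bounds $f_n$ in $C^{2,\varrho}$. By the Arzelà–Ascoli theorem, a subsequence converges in $C^2$ on every ball. Its limit has the stated properties. □

PROOF OF THEOREM 1. Let $f$ be as in Proposition A.1. It is nonnegative, and it has polynomial growth by (19). Proposition 3(a) gives a map $h$ and, for each $x$, a system $\pi$ with $U=h(X)$ such that
$$V(x)\le C(x,\pi)\le f(x)\le V(x).$$
Hence $V=f$ belongs to $C^{2,\varrho}_{\rm pol}$ and solves (10), and $h$ is optimal for all $x$. In each of the cases (i)–(iv), both parts of Proposition 3 apply to any solution in the stated class, so that solution equals $V$. □
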